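\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Lacunary Maximal Functions on Hypersurfaces\\ without Gaussian Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_k$ be the dilates of a smooth density on a hypersurface by the powers of an expanding matrix $A$. We show that $f\mapsto\sup_k|\mu_k*f|$ maps the anisotropic Hardy space $H^1_A$ to weak $L^1$ whenever the hypersurface has no contact of infinite order with a cylinder. Its Gaussian curvature may vanish identically. For each $A$, no weaker hypothesis on Taylor series suffices. For real analytic hypersurfaces we give a necessary and sufficient condition.
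\end{abstract}

Fix $d\ge2$ and a matrix $A\in GL_d(\R)$ with every eigenvalue of modulus greater than 1, and write $|A|=|\det A|$. Let $M\subset\R^d$ be a smooth embedded hypersurface with locally defined unit normal $\vec N_x$. Given a smooth compactly supported density $\mu$ on $M$, put
\[
\langle\mu_k,f\rangle=\langle\mu,f\circ A^k\rangle,\qquad \cM f=\sup_{k\in\Z}|\mu_k*f|.
\]

Christ \cite{MC} proved that $\cM$ maps a Hardy space to $L^{1,\infty}$ for the sphere and for the parabola. For $A=2I$ this was extended by Oberlin \cite{O}, Heo \cite{Heo1,Heo2}, and Seeger and Wright \cite{SW}. LaVictoire \cite{L} obtained the bound $\cM:H^1_A\to L^{1,\infty}$ for every $A$, assuming that the Gaussian curvature of $M$ vanishes nowhere to infinite order. The same assumption underlies the $L\log\log L$ theorem of Seeger, Tao and Wright \cite{STW}. With zero Gaussian curvature and $A=2I$, the Hardy space bound is known for light cones when $d\ge5$ (Heo) and for a cylinder (Tao). Both examples are reported in \cite{SW}, whose problem (b) asks whether finite type is enough. Recently Zhou \cite{Zh} and Cen, Hong and Wu \cite{CHW} showed that Fourier decay of a general measure is not enough, and Lai and Liu \cite{LL} showed that $H^1$ cannot be replaced by $L^1$ even for the sphere.

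We will see that the obstruction lies in cylinders, and not in the vanishing of curvature.

\begin{definition}
A subspace $V\subset\R^d$ is the \emph{axis} of $M$ if the function $x\mapsto\langle v,\vec N_x\rangle$ vanishes identically when $v\in V$, and vanishes nowhere to infinite order when $v\notin V$. We call $V$ \emph{periodic} if $A^NV=V$ for some $N\ge1$.
\end{definition}

\begin{theorem}\label{main}
If $M$ has axis $\{0\}$, then $\cM:H^1_A(\R^d)\to L^{1,\infty}(\R^d)$ is bounded for every $A$. More generally, it is bounded whenever $M$ has a periodic axis of dimension at most $d-2$.
\end{theorem}

This contains the theorem of \cite{L}. Indeed, on a graph $x_d=\phi(x')$, if $v\neq0$ and $v_d-v'\cdot\nabla\phi$ is flat at a point, then $v'\ne0$, and $\phi''v'$ and $\det\phi''$ are flat there too. Circular cones in all dimensions $d\ge3$ and the tangent developable of the twisted cubic have axis $\{0\}$ and Gaussian curvature zero.

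Every connected real analytic hypersurface has an axis, and for these the answer is complete.

\begin{theorem}\label{analytic}
Let $M$ be connected and real analytic, and let $\mu\ge0$, $\mu\ne0$. Then $\cM:H^1_A\to L^{1,\infty}$ is bounded if and only if the axis of $M$ is periodic and $M$ does not lie in a hyperplane that misses the origin.
\end{theorem}

For smooth hypersurfaces, the first hypothesis of Theorem \ref{main} is the weakest possible condition on Taylor series, whichever $A$ is given.

\begin{theorem}\label{flat}
Fix $A$, and suppose that $\langle v,\vec N_x\rangle$ vanishes to infinite order at $p\in M$ for some $v\neq0$. There is a smooth hypersurface $M'$, having contact of infinite order with $M$ at $p$, such that every neighborhood of $p$ in $M'$ supports a smooth density for which $\cM:H^1_A\to L^{1,\infty}$ is unbounded.
\end{theorem}

Thus problem (b) of \cite{SW} has a positive answer for analytic hypersurfaces. It has a negative answer for smooth ones, as one sees by taking $M$ to be a circular cylinder in Theorem \ref{flat}.

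Our stopping time and tendrils are adapted from \cite{MC,L}. Those papers finish with pointwise bounds on the convolution of $\mu$ with its reflection, which are unavailable here. We instead cut the translates of $M$ into plane curves and show that a roughly one-dimensional family of such curves has few tangencies. The use of tangencies goes back to Wolff \cite{W}, and our curve families are of the kind studied by Zahl \cite{Za}. One-dimensional density conditions appear in \cite{STW,HNS}. The tangency bound borrows from local entropy averages \cite{HS} and entropy decrement \cite{T}, and from the principle that a measure spread along two horizontal directions is also spread along their bracket (see \cite{DMMPR}). The random grids come from \cite{NTV}.

\begin{definition}
Let $B$ be the unit ball. An atom $a_Q$ is a function of mean zero supported in an ellipsoid $Q=y_Q+A^{\tau(Q)}B$, $\tau(Q)\in\Z$, with $\|a_Q\|_\infty\le|Q|^{-1}$. The norm of $f$ in $H^1_A$ is the infimum of $\sum\lambda_Q$ over all representations $f=\sum\lambda_Qa_Q$ with $\lambda_Q>0$.
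\end{definition}

This space is unchanged when $A$ is replaced by $A^N$, and $\cM$ is the maximum of the $N$ operators formed from $A^N$ and $\mu_0,\dots,\mu_{N-1}$. In proving Theorem \ref{main} we may therefore assume $AV=V$ and $\|A^{-1}\|\le\frac12$. After shifting $k$, we may also assume $\Sigma:=\supp\mu\subset B$.

\begin{definition}
Let $\pi$ be the orthogonal projection onto $V^\perp\cong\R^m$, where $m\ge2$, and set
\[
B_r=\{x:|\pi x|\le r,\ |x-\pi x|\le1\},\qquad \delta_j=\|\pi A^{-j}\|\quad(j\ge0).
\]
\end{definition}

We have $\pi A=\bar A\pi$ for a matrix $\bar A$ on $\R^m$. If $\varrho\ge2$ is the least modulus of its eigenvalues, the Jordan form gives, for some $n_0\ge0$,
\begin{equation}\label{jordan}
\delta_j\le2^{-j},\qquad\delta_j\approx\varrho^{-j}(1+j)^{n_0},\qquad|A|\ge\varrho^2 .
\end{equation}
Locally, $M$ is the product of a hypersurface in $\R^m$ with $V$.

\section{Stopping Time and Exceptional Set}

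A \emph{slab} of level $k$ and width $r\in(0,1]$ is a set $R=y+A^kB_r$. We write $Q\prec R$ if $y_Q\in R$, $\tau(Q)\le k$ and $\delta_{k-\tau(Q)}\le r$. In that case $Q\subset y+2A^kB_r$, so for all $k'\le k$ the function $\mu_{k'}*a_Q$ vanishes outside the tendril
\[
T(R)=y+A^k\bigcup_{j\ge0}(2B_r+A^{-j}\Sigma).
\]
If $\delta_j\ge r$, then $\pi\Sigma$ is covered by $O((\delta_j/r)^{m-1})$ balls of radius $r/\delta_j$, so $|2B_r+A^{-j}\Sigma|\lesssim r\delta_j^{m-1}$. The sets with $\delta_j<r$ all lie in $3B_r$. Since $m\ge2$, it follows that $|T(R)|\lesssim|A|^kr$.

\begin{lemma}\label{stop}
Let $\alpha>0$, and let $\sum\lambda_Qa_Q$ be a finite atomic sum with $\Lambda=\sum\lambda_Q$. There are a set $E$ and integers $\kappa(Q)\ge\tau(Q)$ such that
\begin{enumerate}[(i)]
\item $|E|\lesssim\Lambda/\alpha$;
\item if $\kappa(Q)>\tau(Q)$, then $\mu_k*a_Q$ vanishes off $E$ for all $k<\kappa(Q)$;
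\item for every integer $s\ge0$ and every slab $R$ of level $k$ and width $r$,
\[
\sum_{Q\prec R,\ \kappa(Q)\le k-s}\lambda_Q\lesssim(1+s)^C\alpha|A|^k\,r\max(r,2^{-s}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{jordan}) there is $k_0\ge\max\tau(Q)$ with $\alpha|A|^k\delta_{k-\tau(Q)}>\Lambda$ for all $Q$ and all $k\ge k_0$. Run through $k=k_0,k_0-1,\dots$. As long as there is a slab $R$ of level $k$, and of some width $r$, for which the unassigned $Q\prec R$ have $\sum\lambda_Q>\alpha|A|^kr$, select it and assign $\kappa(Q)=k+1$ to those $Q$. When no such slab remains, assign $\kappa(Q)=k$ to the unassigned $Q$ with $\tau(Q)=k$, and go to the next level.

Let $E$ be the union of the tendrils of the selected slabs. Then (i) and (ii) hold. An atom with $\kappa(Q)\le k$ was still unassigned when selection at level $k$ ended, so every slab of level $k$ and width $r$ satisfies
\begin{equation}\label{basic}
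\sum_{Q\prec R,\ \kappa(Q)\le k}\lambda_Q\le\alpha|A|^kr .
\end{equation}
For $k>k_0$ this holds by the choice of $k_0$.

For (iii), let $r'=\min(1,C\varrho^sr)$ with $C$ large. By (\ref{jordan}), every $Q$ in the sum has $\delta_{k-s-\tau(Q)}\le r'$, and $A^{-s}B_{r'}\subset C'(1+s)^{n_0}B_r$. Comparing volumes, we can cover $R$ by $O((1+s)^{n_0d}|A|^s(r/r')^m)$ slabs of level $k-s$ and width $r'$. Apply (\ref{basic}) to each of them, and note that $(r/r')^{m-1}\le r/r'\le\max(r,2^{-s})$.
\end{proof}

\section{Proof of Main Theorem}

The theorem rests on the following estimate at a single scale.

\begin{lemma}\label{single}
There is $\eta>0$ with the following property. Let $K\ge1$ and $\beta>0$. Let $f=\sum\lambda_Qa_Q$ be a finite atomic sum with $2^{\tau(Q)}\le K^{-1}$ for all $Q$, and put $r_Q=\delta_{-\tau(Q)}$. Suppose that
\begin{equation}\label{frost}
\sum_{Q'\prec\, y_Q+B_r}\lambda_{Q'}\le\beta r\,(r/r_Q)^{1/20}\qquad\text{for all $Q$ and all }r\in[r_Q,1].
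\end{equation}
Then $\int(|\mu*f|-K^5\beta)_+\lesssim K^{-\eta}\sum\lambda_Q$.
\end{lemma}

Assume this for now. By a routine limiting argument it suffices to prove Theorem \ref{main} for a finite sum $f=\sum\lambda_Qa_Q$. Apply Lemma \ref{stop}, and set $f_j=\sum_{\kappa(Q)=j}\lambda_Qa_Q$.

The function $f_{k-s}\circ A^k$ is an atomic sum with coefficients $|A|^{-k}\lambda_Q$ and scales $\tau(Q)-k\le-s$. For its atoms and $r_Q\le r\le1$ we have $\max(r,2^{-s})\le(2^{-s}r/r_Q)^{1/20}$. So by (iii), Lemma \ref{single} applies with
\[
K_s=2^{s/200},\qquad\beta_s=C(1+s)^C2^{-s/20}\alpha .
\]
The numbers $T_s=K_s^5\beta_s$ satisfy $\sum_sT_s\lesssim\alpha$. Undoing the dilation gives
\[
\sum_{s\ge0}\sum_k\int(|\mu_k*f_{k-s}|-T_s)_+\lesssim\sum_{s\ge0}K_s^{-\eta}\Lambda\lesssim\Lambda .
\]
By (ii), outside $E$ we have
\[
\cM f\le\sum_Q\lambda_Q\sup_{k<\tau(Q)}|\mu_k*a_Q|+\sum_sT_s+\sum_{s,k}(|\mu_k*f_{k-s}|-T_s)_+ .
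\]
Each supremum in the first sum is $O(|Q|^{-1})$ and vanishes off the double of $Q$, so that sum has integral $O(\Lambda)$. Chebyshev's inequality and (i) now give $|\{\cM f>C\alpha\}|\lesssim\Lambda/\alpha$, which is the theorem. The rest of this section proves Lemma \ref{single}.

\subsection{Proof of a tangency bound}

A family of curves in which each curve touches others along much of its length must be large.

\begin{lemma}\label{tangent}
For each $n$ there is $\epsilon\in(0,\frac1{100})$ such that the following holds for large $\rho$. Let $\mathcal F$ be a finite set of real functions in the unit ball of $C^{n+1}[0,1]$. Let $(u,\tilde u,t)$ be a random element of $\mathcal F\times\mathcal F\times[0,1]$ such that $(u,t)$ and $(\tilde u,t)$ have densities at most $\rho^\epsilon$ with respect to the uniform probability measure. Suppose that $w=u-\tilde u$ always satisfies
\[
|w(t)|\le\rho^{\epsilon-1},\qquad|w'(t)|\le\rho^{\epsilon-1/2},\qquad\max_{j\le n}|w^{(j)}(t)|\ge\rho^{-\epsilon}.
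\]
Then $\#\mathcal F\ge\rho^{5/4}$.
\end{lemma}

\begin{proof}
We will choose a large integer $L$, then $\epsilon$ small, then $\rho$ large. Constants without a subscript depend only on $n$. Put $\gamma=L^{-2n}$.

\emph{Scales.} Cut $[-1,1]$ into $O_L(\log\rho)$ intervals, within each of which any two points satisfy $|c-c'|\le\gamma|c|+\rho^{-2}$. Condition on the most likely choice of intervals for the numbers $w^{(j)}(t)/j!$, $1\le j\le n$, and let $c_j$ be their values at one sample point. The two densities are now at most $\rho^{2\epsilon}$, and always
\[
|w^{(j)}(t)/j!-c_j|\le\gamma|c_j|+\rho^{-2}.
\]
For $r\le1$ the function $H(r)=\max_{1\le j\le n}|c_j|r^j$ satisfies
$\rho^{-\epsilon}r^n\lesssim H(r)\le\max(\rho^{\epsilon-1/2}r,r^2)$.
A \emph{scale} is a number $r=L^{-i}\le\rho^{-2\epsilon}$ with $H(r)\ge\rho^{2\epsilon-1}$. At every scale,
\begin{equation}\label{remainder}
r^{n+1}+\rho^{\epsilon-1}\le\gamma H(r).
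\end{equation}
The largest scale $r_+$ has $H(r_+)\gtrsim_L\rho^{-C\epsilon}$. The smallest scale $r_-$ has $H(r_-)\le L^n\rho^{2\epsilon-1}$ and $r_-\ge\rho^{\epsilon-1/2}$. Call $r$ \emph{regular} if there is $j$ such that $|c_i|r^i\le\gamma H(r)$ for all $i\ne j$. The ratio of two different monomials lies in $[\gamma,1]$ for at most $2n+1$ scales, so all but $C$ scales are regular.

\emph{Entropies.} Let $\mathcal P_n$ be the space of polynomials of degree at most $n$, with Lebesgue measure in the coefficients. For an $L$-adic interval $I$ whose length $r$ is a scale, define the norm
\[
\|p\|_I=H(r)^{-1}\sup_I|p|+\gamma\sup_{[0,1]}|p|.
\]
Let $X_I,\tilde X_I\in\mathcal P_n$ be the Taylor polynomials of $u,\tilde u$ at the left endpoint of $I$. Let $Z_I\in\mathcal P_n$ be independent of everything else, with density proportional to $e^{-\|p\|_I}$. Then $\E\|Z_I\|_I^2\le C$, and the differential entropy $\Ent(Z_I)$ differs by a constant from the logarithm of the volume of the unit ball of $\|\cdot\|_I$. Put
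\[
\mathcal E_r=\sum_{|I|=r}\mathbb P(t\in I)\Ent(X_I+Z_I\mid t\in I).
\]
Each entropy here lies between $\Ent(Z_I)$ and $\Ent(Z_I)+\log\#\mathcal F$. The volume of the unit ball is at least $cH(r)^{n+1}$. It is at most $C_LH(r)^2/r$, as one sees from the first two Taylor coefficients at a point of $I$. Hence
\begin{equation}\label{ends}
\mathcal E_{r_+}\ge-C\epsilon\log\rho-C_L,\qquad
\mathcal E_{r_-}\le\log\#\mathcal F-(\tfrac32-3\epsilon)\log\rho+C_L .
\end{equation}
We will show that $\mathcal E_r$ hardly decreases as $r$ decreases.

If $X$ takes finitely many values and is independent of $Z_I$, then the density $f$ of $X+Z_I$ satisfies $|\log f(p)-\log f(q)|\le\|p-q\|_I$. So Gibbs' inequality $\Ent(Y)\le-\E\log f(Y)$ gives
\begin{equation}\label{gibbs}
\Ent(Y)\le\Ent(X+Z_I)+\E\|Y-X-Z_I\|_I .
\end{equation}

Given $t\in I$, let $I'$ be the $L$-adic interval of length $\gamma r$ containing $t$. Consider the relative entropy of the conditional law of $(u,I')$ with respect to the product of the conditional law of $u$ and the uniform law on these subintervals. Let $D_I$ be the sum of this quantity and its analogue for $\tilde u$. By the chain rule, the average of the first quantity over $I$ is $d_{\gamma r}-d_r$. Here $d_r\in[0,2\epsilon\log\rho]$ is the relative entropy, with respect to the uniform law, of the pair formed by $u$ and the interval of length $r$ containing $t$. Telescoping,
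\begin{equation}\label{decrement}
\sum_r\sum_{|I|=r}\mathbb P(t\in I)D_I\le C\epsilon\log\rho .
\end{equation}
Given $t\in I$, the mutual information of $u$ and $I'$ is at most $D_I$. So, with $J$ running over the $L$ children of $I$,
\begin{equation}\label{mutual}
\Ent(X_I+Z_I\mid t\in I)\le D_I+\sum_J\mathbb P(t\in J\mid t\in I)\Ent(X_I+Z_I\mid t\in J).
\end{equation}
Let $r>r_-$, and fix a child $J$ of positive probability. We claim that if $r$ is regular, then
\begin{equation}\label{step}
\Ent(X_I+Z_I\mid t\in J)\le\Ent(X_J+Z_J\mid t\in J)+C+C_L\sqrt{D_I}.
\end{equation}
Note that $\|\cdot\|_J\le L^n\|\cdot\|_I$, and that $\|X_I-X_J\|_J\le C$ by (\ref{remainder}). Thus at an irregular scale (\ref{gibbs}) already gives (\ref{step}) with $C_L$ in place of $C$.

\emph{Approximate invariance.} Let $r$ be regular, with $H(r)=|c_j|r^j$, and let $\varphi$ be the density of $Z_J$. For an $L$-adic interval $I'\subset I$ of length at least $\gamma r$, set
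\[
f_{I'}(p)=\frac{|I|}{|I'|}\,\E\big[1_{I'}(t)\varphi(p-X_I)\mid t\in I\big],
\]
and define $\tilde f_{I'}$ in the same way from $\tilde X_I$. Pinsker's inequality gives
\[
\|f_{I'}-f_I\|_1+\|\tilde f_{I'}-\tilde f_I\|_1\le C_L\sqrt{D_I}.
\]
In particular the density $f=f_J/\|f_J\|_1$ of $X_I+Z_J$, given $t\in J$, satisfies $\|f-f_I\|_1\le C_L\sqrt{D_I}$.

For $t'\in I$ put $p_{t'}(x)=c_j(x-t')^j$, and take $I'\ni t'$ of length $\gamma r$. When $t\in I'$, expansion of $w$ at $t$, regularity and (\ref{remainder}) give $\|X_I-\tilde X_I-p_{t'}\|_I\le C\gamma$. Since $\|\varphi(\cdot-q)-\varphi\|_1\le\|q\|_J$, we obtain $\|f_{I'}-\tilde f_{I'}(\cdot-p_{t'})\|_1\le CL^n\gamma\|f_{I'}\|_1$. Therefore
\[
\|f-\tilde f_I(\cdot-p_{t'})\|_1\le\Delta:=CL^{-n}+C_L\sqrt{D_I}\qquad\text{for every }t'\in I.
\]
The function $\omega(q)=\|f(\cdot+q)-f\|_1$ is subadditive, and we have shown that $\omega(p_{t'}-p_{t''})\le2\Delta$ for $t',t''\in I$. These differences lie in $\mathcal P_{j-1}$, and the derivatives $\partial_{t'}p_{t'}$ at $j$ distinct points form a basis of $\mathcal P_{j-1}$. Rescale $I$ to $[0,1]$ and divide by $H(r)$. By the inverse function theorem, sums of $j$ differences then fill a fixed neighborhood of $0$ in $\mathcal P_{j-1}$. Hence
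\begin{equation}\label{invariance}
\omega(q)\le C(1+\|q\|_I)\Delta\qquad(q\in\mathcal P_{j-1}).
\end{equation}

Write $Z_I=Z'+Z''$, where $Z'$ is the Taylor polynomial of $Z_I$ of degree $j-1$ at a point of $J$. Then $\|Z'\|_I\le C\|Z_I\|_I$. Also $\|Z''\|_J\le C\|Z_I\|_I$, because $\sup_J|Z''|\le CL^{-j}\sup_I|Z_I|$ and $H(r/L)\ge L^{-j}H(r)$. So, given $t\in J$,
\[
\Ent(X_I+Z_I)\le-\E\log f(X_I+Z_I)\le-\E\log f(X_I+Z_J+Z')+C .
\]
For fixed $q$ and $f^q=f(\cdot+q)$, the nonnegativity of relative entropy gives
\[
-\E\log f(X_I+Z_J+q)-\Ent(X_I+Z_J)=\int f\log\frac f{f^q}\le\int(f-f^q)\log\frac f{f^q}\le\|q\|_J\,\omega(q).
\]
By (\ref{invariance}), the average of the right side over $q=Z'$ is at most $CL^n\Delta\le C+C_L\sqrt{D_I}$. Finally, (\ref{gibbs}) replaces $X_I+Z_J$ by $X_J+Z_J$ at a cost $C$. This proves (\ref{step}).

There are at most $1+\log\rho/\log L$ scales. Sum (\ref{mutual}) and (\ref{step}) over them, using (\ref{decrement}) and Cauchy--Schwarz, to get
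\[
\mathcal E_{r_+}\le\mathcal E_{r_-}+\Big(\frac C{\log L}+C_L\sqrt\epsilon\Big)\log\rho+C_L .
\]
With our order of choices, this and (\ref{ends}) prove the lemma.
\end{proof}

\subsection{Proof for plane curves}

Let $u_y$, $y\in Y\subset\R^m$, be smooth real functions on $[0,1]$ such that, for all $N$ and $t$,
\begin{equation}\label{curves}
\|u_x-u_y\|_{C^N}\le C_N|x-y|,\qquad\max_{0\le j\le n}|(u_x-u_y)^{(j)}(t)|\ge c|x-y| .
\end{equation}
Put $\zeta=\epsilon/6$, with $\epsilon$ from Lemma \ref{tangent}. Fix a Schwartz function $\psi$ on $\R$ with $\hat\psi$ supported in $\frac12\le|\xi|\le2$ and $\sum_l\hat\psi(2^{-l}\xi)=1$ for $\xi\neq0$. Points of the plane are written $(t,h)$, the variable $\xi$ is dual to $h$, and $\ell(P)$ is the sidelength of a cube $P$.

\begin{lemma}\label{plane}
Let $\mathcal L$ be a finite family of disjoint, sufficiently large cubes of a dyadic grid in $\R^m$. For each $q\in\mathcal L$, let $Y_q\subset q\cap Y$ be finite and nonempty. Let $F_q$ be a superposition, of total mass $O(\#Y_q)$, of functions $b(t)\psi(h-u_y(t))$ with
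\[
\dist(y,Y_q)\le1,\qquad\supp b\subset[\tfrac14,\tfrac34],\qquad|b^{(N)}|\le C_N\ell(q)^{N/2}.
\]
For every dyadic cube $P$ containing a member of $\mathcal L$, suppose that $Y_P=\bigcup_{q\subset P}Y_q$ satisfies
\begin{equation}\label{sparse}
\#Y_P\le\ell(P)^{9/8},\qquad\dist(Y_P,\partial P)\ge\ell(P)^{1-\zeta}.
\end{equation}
Then $\sum F_q=g+e$, where $\hat g$ is supported in $\frac14\le|\xi|\le4$ and
\[
\|g\|_2^2\le\sum_q\|F_q\|_2^2,\qquad\|e\|_1\lesssim\sum_q\ell(q)^{-\zeta}\big(\#Y_q+\|F_q\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We only consider cubes containing members of $\mathcal L$. Put $S_P=\sum_{q\subset P}(\#Y_q+\|F_q\|_2^2)$. Starting from $g_q=F_q$, we construct $g_P$ from the functions $g_{P'}$ of the children $P'$ of $P$, in such a way that
\begin{equation}\label{induct}
\|g_P\|_2^2\le\sum_{P'}\|g_{P'}\|_2^2,\qquad\Big\|g_P-\sum_{P'}g_{P'}\Big\|_1\lesssim\ell(P)^{-\zeta}S_P .
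\end{equation}
By (\ref{sparse}), some $P$ contains all of $\mathcal L$. We take $g=g_P$ for that cube and sum the errors.

\emph{Wave packets.} Let $\rho=\ell(P)=2^k$. Choose a smooth $\Theta_k$ with values in $[0,1]$, equal to 1 on $\{\frac14+\frac1k\le|\xi|\le4-\frac1k\}$ and supported in the corresponding set for $k+1$, with $|\Theta_k^{(N)}|\lesssim_Nk^{2N}$. Let $\hat\psi_k=|\xi|^{1/2}\Theta_k$, and fix a real $\vartheta\in C_c^\infty(-1,1)$ with $\|\vartheta\|_2=1$. Let $u_P$ be one of the $u_x$, $x\in Y_P$, extended smoothly to $\R$. For $\omega=(t_0,h_0,\sigma_0)\in\R^3$, let $w_\omega$ be the sum of $u_P$ and an affine function, chosen to have value $h_0$ and slope $\sigma_0$ at $t_0$. Define
\[
\phi_\omega(t,h)=\rho^{1/4}\vartheta(\rho^{1/2}(t-t_0))\psi_k(h-w_\omega(t)),\qquad WG(\omega)=\langle G,\phi_\omega\rangle .
\]
Plancherel's theorem in $h_0$ and then in $\sigma_0$ (with characters $e^{2\pi ih\xi}$) shows that $W^*W$ is the multiplier $\Theta_k(\xi)^2$. So $W$ is a contraction on $L^2$. Moreover $\|W^*\|_{L^1\to L^1}\lesssim k^C\rho^{-1/4}$. Set
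\[
\Omega_k(x)=\{\omega:\ t_0\in[0,1],\ |h_0-u_x(t_0)|\le\rho^{2\zeta},\ |\sigma_0-u_x'(t_0)|\le\rho^{1/2+\zeta}\}.
\]
Let $\Omega_{P'}=\bigcup_{x\in Y_{P'}}\Omega_k(x)$, let $O$ be the set of points lying in at least two of the $\Omega_{P'}$, and define
\[
g_P=W^*\sum_{P'}1_{\Omega_{P'}\setminus O}\,Wg_{P'} .
\]
The sets $\Omega_{P'}\setminus O$ are disjoint, which gives the first half of (\ref{induct}). The $\xi$-support of $\hat g_P$ lies in $\supp\Theta_k$, so inductively $W^*Wg_{P'}=g_{P'}$. Each step enlarges the $t$-support by at most $2\rho^{-1/2}$, so it stays inside $[\frac18,\frac78]$. By Cauchy--Schwarz on $O$, the second half of (\ref{induct}) follows from
\begin{equation}\label{two}
|O|\lesssim\rho^{1/2-3\zeta}\#Y_P,\qquad\|Wg_{P'}\|_{L^1(\R^3\setminus\Omega_{P'})}\lesssim\rho^{-1}S_P .
\end{equation}

\emph{The overlap.} For each $t$, join $x,y\in Y_P$ by an edge if they lie in different children and $\Omega_k(x)\cap\Omega_k(y)$ has a point with $t_0=t$. Fix a maximal matching in each of the finitely many possible graphs, and let $N(t)$ be the number of edges in the matching at $t$. The matched vertices meet every edge, so $|O|\lesssim\rho^{1/2+3\zeta}\int_0^1N(t)\,dt$.

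Suppose that $\int N\ge\rho^{-\epsilon}\#Y_P$. Choose $t$ with density proportional to $N$, and then a matching edge $(x,y)$ uniformly. Both $(x,t)$ and $(y,t)$ have density at most $\rho^\epsilon$, and $|x-y|\ge(\rho/2)^{1-\zeta}$. By (\ref{curves}), Lemma \ref{tangent} applies to the functions $(u_x-u_P)/(C\rho)$, $x\in Y_P$. It gives $\#Y_P\ge\rho^{5/4}$, contrary to (\ref{sparse}). Since $\epsilon=6\zeta$, the first bound in (\ref{two}) follows.

\emph{The tails.} The function $g_{P'}$ is a superposition, of total mass $O(\rho S_P)$, of functions $G=b(t)\psi^*(h-w(t))$ with $\psi^*\in\{\psi,\psi_{k-1}\}$ and $|b^{(N)}|\lesssim_N\rho^{N/2}$. If $P'\in\mathcal L$, this is the hypothesis. Otherwise it follows by Cauchy--Schwarz from the definition of $g_{P'}$, since $|\Omega_{k-1}(x)|\lesssim\rho^{1/2+3\zeta}$. In either case $|(w-u_P)^{(N)}|\lesssim_N\rho$ for $N\ge2$. Moreover, there is $x\in Y_{P'}$ such that, within distance $\rho^{-1/2}$ of $\supp b$,
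\begin{equation}\label{close}
|w-u_x|\le(\rho/2)^{2\zeta}+C\rho^\zeta,\qquad|w'-u_x'|\le(\rho/2)^{1/2+\zeta}+C\rho^{1/2}.
\end{equation}
For all other $t_0$ we have $WG(\omega)=0$.

Use Plancherel in $h$ and substitute $t=t_0+\rho^{-1/2}z$. This writes $\rho^{1/4}WG(\omega)$ as an integral over $|z|\le1$, $|\xi|\approx1$ with phase $2\pi\xi(b_0+b_1z)$, where
\[
b_0=h_0-w(t_0),\qquad b_1=\rho^{-1/2}(\sigma_0-w'(t_0)).
\]
The nonlinear part of $w_\omega-w$ has bounded derivatives in $z$ and is absorbed into the amplitude. Integration by parts gives $|WG(\omega)|\lesssim_Nk^{C_N}(1+|b_0|+|b_1|)^{-N}$. By (\ref{close}), $|b_0|+|b_1|\gtrsim\rho^\zeta$ outside $\Omega_k(x)$. Taking $N$ large and integrating proves the second bound in (\ref{two}).
\end{proof}

\subsection{Proof for hypersurfaces}

We now prove Lemma \ref{single}. It is trivial for bounded $K$, so let $K$ be large. Put $\Lambda=\sum\lambda_Q$.

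\emph{Slicing.} Near a point of $\Sigma$, use orthogonal coordinates $(z,h,v)\in\R^{m-1}\times\R\times V$, centered there, in which $M$ is given by $h=\phi(z)$. By the definition of the axis, the Taylor series at $0$ of $1,\partial_1\phi,\dots,\partial_{m-1}\phi$ are linearly independent. Order monomials lexicographically, with the last variable most significant, and choose a basis of the span of these series whose least monomials are distinct. Let the integer $D$ exceed all exponents in those monomials, and put
\[
\Gamma(t)=(t,t^D,\dots,t^{D^{m-2}}).
\]
Composed with $\Gamma$, the basis functions vanish at $t=0$ to distinct finite orders. Let $n\ge1$ bound these orders. For $y=(y_z,y_h)$ put
\[
u_y(t)=y_h+\phi(\Gamma(t)-y_z).
\]
The differential of $y\mapsto(u_y^{(j)}(t))_{j\le n}$ is independent of $y_h$, and it is injective at $t=0$, $y_z=0$. Hence (\ref{curves}) holds for $|t|,|y_z|\le c_0$ if $c_0$ is small. We identify $[-c_0,c_0]$ affinely with $[0,1]$, take $\zeta$ as in Lemma \ref{plane}, and put $\theta=\zeta/10$.

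Use a partition of unity on $M$, and group the atoms according to the small cubes containing their centers. The resulting convolutions have bounded overlap, and $(|\sum_1^Ng_i|-T)_+\le\sum_1^N(|g_i|-T/N)_+$. So after translations it suffices to prove the estimate with $K^4\beta$ in place of $K^5\beta$, in the case where
\[
\mu=\chi(z,v)\,\delta(h-\phi(z))
\]
and both $\chi$ and the atoms are supported within $c_1\ll c_0$ of the origin. Now (\ref{frost}) implies
\begin{equation}\label{frost2}
\sum\big\{\lambda_{Q'}:\ r_{Q'}\le r,\ |\pi(y_{Q'}-y_Q)|\le r\big\}\le\beta r(r/r_Q)^{1/20}\qquad\text{for all }r\ge r_Q.
\end{equation}
The \emph{slices} $(t,h)\mapsto(z_0+\Gamma(t),h,v_0)$, where $z_0$ has first coordinate $0$, foliate $\R^d$ with constant Jacobian. Only those with $|z_0|+|v_0|\lesssim c_1$ matter. On each, the translates $M+y$ cut out a family of curves satisfying (\ref{curves}), with parameter $\pi y$.

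For a unit vector $e\in\R^m$ let $N_e(z)=e_h-e_z\cdot\nabla\phi(z)$. At each point of a slice, some $t$-derivative of $N_e$ of order at most $n$ is bounded below. The van der Corput sublevel estimate therefore gives, uniformly in $e$,
\begin{equation}\label{sublevel}
|\{|z|\le c_1:|N_e(z)|\le\lambda\}|\lesssim\lambda^{1/n}.
\end{equation}

\emph{Reduction to segments.} Choose $e_Q\in A^{\tau(Q)}\partial B$ with $|\pi e_Q|=r_Q$. By Fubini, $a_Q$ is an average of measures on segments $\{y+\sigma e_Q:|\sigma|\le1\}$, $y\in Q$, with densities $O(1)$ in $\sigma$. From each, subtract the uniform measure of the same signed mass on the segment through $y_Q$. The average is unchanged because $\int a_Q=0$. Thus $a_Q=\E\nu_Q$, where the random measure $\nu_Q$ has mean zero and has bounded density on two such segments.

Let $e=\pi e_Q/r_Q$. Multiply $\chi$ by a fixed smooth function of $K^\theta N_e$ that vanishes on $[-1,1]$ and equals 1 outside $[-2,2]$. Call the product $\chi_Q$ and the corresponding measure $\mu^Q$. By (\ref{sublevel}), replacing $\mu*f$ with $\sum\lambda_Q\mu^Q*a_Q$ costs $O(K^{-\theta/n}\Lambda)$ in $L^1$. Put
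\[
F_Q=r_Q\,\mu^Q*\nu_Q .
\]
For fixed $(z,v)$, this is the image of the measure $r_Q\chi_Q(z-y_z,v-y_v)\,d\nu_Q(y)$ under $y\mapsto y_h+\phi(z-y_z)$. Along either segment this map has $\sigma$-derivative $r_QN_e(z-y_z)$, which varies by $O(r_Q^2)=O(r_Q/K)$. So if the weight is nonzero somewhere on a segment, the map is monotone there, with derivative of size $\gtrsim K^{-\theta}r_Q$. Consequently
\begin{equation}\label{size}
|F_Q|\lesssim K^\theta,\qquad\int|F_Q|\,dh\lesssim r_Q,\qquad\int|F_Q|^2\,dh\lesssim K^\theta r_Q .
\end{equation}

\emph{Sampling.} Select each $Q$ independently with probability $p_Q=\lambda_Q/(K^3\beta r_Q)$, which is at most 1 by (\ref{frost2}). Then
\begin{equation}\label{sample}
\sum\lambda_Q\mu^Q*a_Q=K^3\beta\,\E\sum_{Q\text{ selected}}F_Q,\qquad K^3\beta\sum p_Qr_Q=\Lambda .
\end{equation}
Independently choose a random dyadic grid in $\R^m$, each generation of which is uniformly translated. Let $q_Q$ be its cube containing $\pi y_Q$ with sidelength in $[Kr_Q,2Kr_Q)$. Discard a selected $Q$ if any of the following holds:
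\begin{enumerate}[(a)]
\item some dyadic $P\supset q_Q$ of side $r$ has $\dist(\pi y_Q,\partial P)\le r(r_Q/r)^{\zeta/4}$;
\item some dyadic $P\supset q_Q$ of side $r$ has $\sum r_{Q'}>r(r/r_Q)^{1/10}$, the sum being over the selected $Q'$ with $q_{Q'}\subset P$;
\item $q_Q\subset q_{Q'}$ for another selected $Q'$.
\end{enumerate}
Condition on the selection of $Q$. Summing over $r$, we see that (a) has probability $O(K^{-\zeta/4})$. By (\ref{frost2}), the sum in (b) has expectation $O(r(r/r_Q)^{1/20})$, so by Markov's inequality (b) has probability $O(K^{-1/20})$. For (c), (\ref{frost2}) gives, in any grid,
\[
\sum_{Q'}p_{Q'}\sum_{Q\ne Q':\,q_Q\subset q_{Q'}}p_Qr_Q\lesssim K^{-3+21/20}\sum_{Q'}p_{Q'}r_{Q'} .
\]
Thus the expected sum of $\|F_Q\|_1$ over the discarded $Q$ is $O(K^{-\zeta/4}\sum p_Qr_Q)$. The function $(|\cdot|-K)_+$ is convex and 1-Lipschitz. By (\ref{sample}) and Jensen's inequality, it remains to show that the surviving family $\mathcal G$ always satisfies
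\begin{equation}\label{goal}
\int\Big(\Big|\sum_{Q\in\mathcal G}F_Q\Big|-K\Big)_+\lesssim K^{-\theta}\sum_{Q\in\mathcal G}r_Q .
\end{equation}

\emph{Frequency decomposition.} Let $F_Q^l$ be the convolution of $F_Q$ with $2^l\psi(2^lh)$ in the variable $h$, and let $l_Q$ be the least $l$ with $2^lr_Q\ge K^{-\theta}$. Then $F_Q-\sum_{l\ge l_Q}F_Q^l$ is the convolution of $r_Q\nu_Q$ with
\[
\chi_Q(z,v)\,2^{l_Q}\Psi\big(2^{l_Q}(h-\phi(z))\big),
\]
where $\Psi$ is a fixed Schwartz function. The first derivatives of this kernel have $L^1$ norm $O(2^{l_Q}+K^\theta)$ in the directions $(z,h)$, and $O(1)$ in the directions $v$. The support of $\nu_Q$ has extent $O(r_Q)$ and $O(1/K)$ in these directions, respectively. As $\nu_Q$ has mean zero, the convolution has $L^1$ norm $O(K^{-\theta}r_Q)$, which is acceptable in (\ref{goal}).

Fix a slice and an integer $l$, and dilate both $h$ and the parameter $\pi y$ by $2^l$. This preserves (\ref{curves}). We apply Lemma \ref{plane} to the functions $F_Q^l(t,2^{-l}h)$ and the cubes $q=2^lq_Q$, for those $Q\in\mathcal G$ with $l_Q\le l$. For $Y_q$ we take a 1-dense set of $\approx K^\theta2^lr_Q$ points on the images of the two segments under $2^l\pi$.

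The cubes are disjoint because (c) fails, and they have side at least $K^{1-\theta}$. The superpositions have mass $O(2^lr_Q)$, and the amplitudes satisfy $|b^{(N)}|\lesssim_NK^{\theta N}$. If $P\supset2^lq_Q$ has side $\rho=2^lr$, then $\rho\ge K^{1/2}$ and $r/r_Q\le K^\theta\rho\le\rho^2$. Since (b) and (a) fail for the surviving atoms,
\[
\#Y_P\le CK^\theta\rho\,(K^\theta\rho)^{1/10}\le\rho^{9/8},\qquad
\dist(Y_P,\partial P)\ge\tfrac12\rho^{1-\zeta/2}\ge\rho^{1-\zeta}.
\]
So the lemma applies. Undoing the dilation and using (\ref{size}), we obtain $\sum_{Q:\,l_Q\le l}F_Q^l=g^l+e^l$ on the slice, where $g^l$ has frequencies $|\xi|\approx2^l$ and
\[
\|g^l\|_2^2\le\sum_Q\|F_Q^l\|_2^2,\qquad\|e^l\|_1\lesssim\sum_{Q:\,l_Q\le l}(2^lKr_Q)^{-\zeta}K^\theta r_Q .
\]
Let $g=\sum g^l$ and $e=\sum e^l$. Orthogonality and (\ref{size}) give $\|g\|_2^2\lesssim K^\theta\sum r_Q$, while
\[
\|e\|_1\lesssim K^{\theta-\zeta(1-\theta)}\sum r_Q\le K^{-\theta}\sum r_Q .
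\]
Since $(|g+e|-K)_+\le|g|^2/K+|e|$, integration over the slices gives (\ref{goal}). This proves Lemma \ref{single}, and with it Theorem \ref{main}. \qed

\section{Proof of Sharpness}

In this section we drop the normalizations of $A$, and $V$ need not be invariant. Fix a real radial $a\in C_c^\infty(B)$ of mean zero whose hyperplane integrals $\mathcal R(h)=\int_{x_1=h}a$ are at least 2 for $|h|\le c$. Then $a_\tau=|A|^{-\tau}a\circ A^{-\tau}$ is a fixed multiple of an atom.

\begin{lemma}\label{test}
Let $\sigma=\chi\,dS$ be a smooth compactly supported density on a hypersurface $S$ that is everywhere tangent to a subspace $V$. Let $\pi$ be the orthogonal projection onto $V^\perp$, and put $w_\tau(x)=|(A^\tau)^T\vec N_x|$. Then, as $\tau\to-\infty$,
\[
w_\tau(x)\cdot(\sigma*a_\tau)\big(x+hw_\tau(x)\vec N_x\big)=\chi(x)\mathcal R(h)+o(1).
\]
For any fixed $c'>0$, this holds uniformly for $|h|\le1$ and for those $x$ in a compact subset of $S$ with $w_\tau(x)\ge c'\|\pi A^\tau\|$.
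\end{lemma}

\begin{proof}
The signed distance $\Psi$ to $S$ is locally constant along $V$. With $x'=x+hw_\tau(x)\vec N_x$ and $\chi$ extended smoothly,
\[
\sigma*a_\tau(x')=\int a(y)\chi(x'-A^\tau y)\,\delta\big(\Psi(x'-A^\tau y)\big)\,dy .
\]
By Taylor's formula, $\Psi(x'-A^\tau y)/w_\tau(x)=h-\langle e,y\rangle+O(\|\pi A^\tau\|^2/w_\tau(x))$ in $C^1(B)$, where $e$ is a unit vector. The error tends to zero.
\end{proof}

\subsection{Proof for analytic hypersurfaces}

We prove Theorem \ref{analytic}. Suppose first that the axis $V$ is periodic. By Theorem \ref{main}, we need only consider $M\subset\{\langle x,\vec N\rangle=b\}$. If $b=0$, then $\cM$ is dominated by finitely many anisotropic Hardy--Littlewood operators acting on the cosets of the subspaces $A^iV$, so it is of weak type $(1,1)$.

If $b\ne0$, pass to a power of $A$ with $A^T\vec N=\lambda\vec N$, $\lambda>1$. Let $g\neq0$ be bounded, of mean zero, and supported in an interval so short that its translates by $\lambda^kb$, $k\ge1$, are disjoint. Let $f$ be the tensor product of $g$ with the indicator of a cube of side $R$ in $V$. Then $\|f\|_{H^1_A}\lesssim R^{d-1}$. For any $J$ and large $R$, the terms $k=1,\dots,J$ give $\cM f\gtrsim1$ on a set of measure $\gtrsim JR^{d-1}$. So $\cM$ is unbounded.

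Now suppose that the subspaces $V_k=A^kV$ are all distinct. Fix a small patch $U\subset M$ on which the density of $\mu$ is bounded below. The normals on $U$ span $V^\perp$, so $\int_Uw_\tau\gtrsim\|\pi A^\tau\|\ge\sup w_\tau$. Hence $w_\tau\ge c'\|\pi A^\tau\|$ on a part of $U$ of area at least $c'$, with $c'>0$ independent of $\tau$.

Fix $J$. For $1\le k\le J$ put
\[
b_k=|A|^k\|\pi A^{\tau-k}\|,\qquad b_*=\min_kb_k,\qquad N_k=\lceil b_k/b_*\rceil .
\]
The $N_k$ are bounded independently of $\tau$, so we may let $\tau\to-\infty$ along a sequence on which they are constant. Choose $v_k\in V_k$ so that $\sum_{i\ne k}\nu_iv_i\notin V_k$ for every $k$ and all integers $\nu_i$ that are not all zero. A generic choice works, since $V_i\not\subset V_k$. Let $N=\prod N_k$ and
\[
f=\sum_{0\le\nu_k<N_k}a_\tau\Big(\cdot-\varepsilon\sum_k\nu_kv_k\Big),\qquad\|f\|_{H^1_A}\lesssim N .
\]
Then $\mu_k*f$ is the convolution of $a_\tau$ with a sum of $N/N_k$ translates of $\sigma_k=\sum_{0\le\nu<N_k}\mu_k(\cdot-\varepsilon\nu v_k)$. Call these translates the \emph{sheets} of level $k$. For small $\varepsilon$, $\sigma_k$ is a smooth density on $A^kM$, and $\sigma_k\ge\frac12N_k\mu_k$ on $A^kU$.

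In each sheet, the proportion of the copy of $A^kU$ that meets the support of another sheet tends to 0 with $\varepsilon$. For sheets of the same level, this holds because a vector outside $V_k$ is transversal to $A^kM$ almost everywhere. For levels $i\neq k$, it holds because $A^i\Sigma$ is compact and $A^kU\cap A^i\Sigma$ has area zero. Indeed, at a density point of this intersection the two hypersurfaces would have contact of infinite order, forcing $V_i\subset V_k$.

Fix $\varepsilon$ small. From each copy of $A^kU$ remove a neighborhood of these intersections, corresponding to area less than $c'/2$ in $U$. Apply Lemma \ref{test} after the change of variables $A^{-k}$. For large $-\tau$, near each sheet of level $k$ we get $|\mu_k*f|\gtrsim N_k/b_k\ge1/b_*$ on a set of measure $\gtrsim b_k\ge\frac12N_kb_*$. These sets are disjoint, and the implied constants do not depend on $J$. Hence $\|\cM f\|_{L^{1,\infty}}\gtrsim JN$. As $J$ is arbitrary, $\cM$ is unbounded. \qed

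\subsection{Proof for flat points}

We prove Theorem \ref{flat}. Rotate so that $v$ is parallel to $e_1$ and $M$ is a graph $x_d=\phi(x_1,x'')$ near $p$. Then $\partial_1\phi$ is flat at $(p_1,p'')$. So the cylinder $M_0=\{x_d=\phi(p_1,x'')\}$ has contact of infinite order with $M$ at $p$. We obtain $M'$ by perturbing $M_0$ on a sequence of disjoint regions not containing $p$. The $j$th perturbation will have $C^j$ norm at most $2^{-j}$, so their sum is smooth and flat at $p$.

\emph{Case 1: no power of $A$ is scalar.} Periodic lines lie in countably many proper subspaces, so nonperiodic lines are dense. Approximate $\phi(p_1,x'')$ by a polynomial in $x''$ whose Hessian determinant is not identically zero (a constant if $d=2$). Its graph has axis $\R e_1$, and an arbitrarily small rotation makes the axis nonperiodic. Use cutoff functions to glue such analytic patches into $M_0$ at points tending to $p$. By Theorem \ref{analytic}, $\cM$ is unbounded for any nonzero $\mu\ge0$ supported in one of the patches.

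\emph{Case 2: some power of $A$ is scalar.} Passing to a power, assume that $A=\lambda I$ with $\lambda>1$, where either $\lambda$ is an integer or none of its positive powers is. Take disjoint closed $x_1$-intervals $I$ tending to $p_1$, and integers $J=J(I)$ with $J|I|^{d-1}\to\infty$.

Fix one $I$, and put $n_k=\lfloor k(d-1)\log_2\lambda\rfloor$. For integers $k,k'$, the condition $\lambda^{k-k'}\in\Z$ means $k\ge k'$ in the first alternative and $k=k'$ in the second. In either case we can choose $n$ and $k(1),\dots,k(n)\in\{1,\dots,J\}$ with
\[
\#\{i:\lambda^{k-k(i)}\in\Z\}=n_k\qquad(1\le k\le J).
\]
Cut $I$ into $2^n$ equal intervals, numbered $\sum\sigma_i2^{i-1}$ with $\sigma\in\{0,1\}^n$. Add to the height of $M_0$ a smooth function of $x_1$, supported in $I$, that equals $\varepsilon_0+\sum\sigma_i\varepsilon_i$ on the middle half of each. Here all the $\varepsilon_i$ are sufficiently small, and $\varepsilon_1,\dots,\varepsilon_n$ are linearly independent over $\mathbb Q(\lambda)$. Then $M'$ contains the sets
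\[
S+\varepsilon_0e_d+\sum\sigma_iw_i,\qquad w_i=2^{i-1-n}|I|e_1+\varepsilon_ie_d,
\]
where $S\subset M_0\cap\{|x''-p''|\le|I|\}$ has area $\approx2^{-n}|I|^{d-1}$.

Let $\mu\ge0$ be any smooth density on $M'$ that is at least 1 near $p$, and take $I$ close to $p_1$. For large $L$, put
\[
f=\sum_{0\le\nu_i<L}a_\tau\Big(\cdot-\sum_i\nu_i\lambda^{k(i)}w_i\Big),\qquad\|f\|_{H^1_A}\lesssim L^n .
\]
Then $\mu_k*f$ is the convolution of $a_\tau$ with a finite sum of nonnegative smooth densities. Each pair $(\nu,\sigma)$ contributes density at least $\lambda^{-k(d-1)}$ on the patch
\[
\lambda^k(S+\varepsilon_0e_d)+\sum_i(\nu_i\lambda^{k(i)}+\sigma_i\lambda^k)w_i .
\]
For fixed $k$, patches with different coefficients lie in different vertical translates of $\lambda^kM_0$, so they are disjoint. When $L$ is large, at least half of the $2^nL^n$ pairs give a patch that occurs exactly $2^{n_k}$ times. So the total density is at least $2^{n_k}\lambda^{-k(d-1)}\ge\frac12$ on a set of area
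\[
\gtrsim2^nL^n\cdot2^{-n_k}\cdot\lambda^{k(d-1)}2^{-n}|I|^{d-1}\ge L^n|I|^{d-1}.
\]
Changing $\varepsilon_0$ moves patches with different $k$ vertically relative to one another. So if we choose $\varepsilon_0$ outside a countable set, such patches meet in area zero.

At almost every point of a patch, all the finitely many hypersurfaces through that point have the same tangent plane. Their contributions in Lemma \ref{test} (with $V=\{0\}$ and $w_\tau=\lambda^\tau$) therefore add without cancellation. By Egorov's theorem, for large $-\tau$ we get $\cM f\ge\frac12\lambda^{-\tau}$ on a set of measure $\gtrsim\lambda^\tau JL^n|I|^{d-1}$. The norm of $\cM$ is thus $\gtrsim J|I|^{d-1}$, which tends to infinity. \qed

\begin{remark}
Theorem \ref{flat} rules out a better criterion in terms of Taylor series. We do not classify the individual smooth hypersurfaces that have no axis, and we do not treat higher codimension.
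\end{remark}

\end{document}
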